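\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbf{CP}}
\newcommand{\CPP}{\mathbf{CPP}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\gp}[1]{\langle #1\rangle}

\title[Conjugacy in the first Grigorchuk group by sorting]
{Linear time conjugacy in the first Grigorchuk group by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Modi, Seedhom and Ushakov proved that linear time suffices to decide whether
two members of a list of elements of the first Grigorchuk group are conjugate.
We give a short self-contained proof. It reduces a list to one of at most $5/6$
the size, at the cost of one radix sort. The same recursion finds conjugators
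in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

The first Grigorchuk group $\Gamma$ is a finitely generated infinite $2$-group
\cite{Gr80} of intermediate growth \cite{Gr84}; general references are
\cite{Gr06} and \cite[Chapter VIII]{Harpe}. This paper concerns two decision
problems, in which elements are given as words in the generators.

\medskip\noindent
\textbf{Conjugacy problem, $\CP(\Gamma)$.}
Given $u$ and $v$, are they conjugate in $\Gamma$?

\medskip\noindent
\textbf{Conjugate pair problem, $\CPP(\Gamma)$.}
Given $w_1,\ldots,w_k$, are $w_i$ and $w_j$ conjugate in $\Gamma$ for some
$i\ne j$?

\medskip
Leonov \cite{Leonov} and Rozhkov \cite{Rozhkov} showed that $\CP(\Gamma)$ is
decidable, and Grigorchuk and Wilson \cite{GW} extended this to a class of
branch groups. Lysenok, Myasnikov and Ushakov \cite{LMU} solved it in
polynomial time, and Miasnikov and Vassileva \cite{MV} in logarithmic space.
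Modi, Seedhom and Ushakov \cite{MSU} then solved $\CPP(\Gamma)$, and with it
$\CP(\Gamma)$, in linear time. We give a simpler proof of their theorem. As in
\cite{MSU}, the algorithm is deterministic and runs on a random access machine;
its registers hold $O(\log n)$ bits on inputs of length $n$.

The algorithms of \cite{Gr06,LMU,MSU} work with \emph{pairs} of elements. They
compute the set $Q(u,v)$ of conjugators from one element to the other, modulo a
normal subgroup $K$ of finite index. To reach linear time, \cite{MSU} must limit
the number of pairs examined. It does so by proving that at most $256$ conjugacy
classes lie over given classes of components, and by keeping representatives of
these classes in a table indexed by a trie. It also needs an inspection of all
words of norm less than $9$, and a case analysis to justify the order in which
words are processed.

We work with \emph{single} elements, classified up to conjugation by $K$ rather
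than by $\Gamma$. The point is that every pair of elements of $K$ defines an
element of $K$, so conjugators found for the two components always fit together.
The class of an element under $K\times K$ is therefore described exactly by a
triple: a coset and the $K$-classes of two smaller elements
(Proposition~\ref{pr:signature}). Equal triples are found by sorting, and none
of the devices in the previous paragraph is needed.

Several ingredients are borrowed. Lemma~\ref{le:K} is the classical branching
property of $\Gamma$. The calculation in Proposition~\ref{pr:signature} is the
usual one for conjugacy in a wreath product, as in \cite{Gr06,LMU}, restricted to
conjugators in $K\times K$. Our norm is an integer variant of Bartholdi's
\cite{Bartholdi}; an estimate without an additive constant, like
Lemma~\ref{le:norm}, appears in \cite[Section 3]{LMU}. Numbering objects level by
level through sorting is the method of the tree isomorphism algorithm in
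\cite[Section 3.2]{AHU}, and conjugacy in the full automorphism group of a tree
is known to be a question of isomorphism of labelled trees \cite{GNS}. We prove
everything about $\Gamma$ that the main theorem needs, starting from the
definition.

Section~\ref{se:prelim} introduces $\Gamma$, splitting and the norm.
Section~\ref{se:conj} proves the main result, Theorem~\ref{th:main}.
Section~\ref{se:search} recovers the other result of \cite{MSU}, that a
conjugator of length $O(n^8)$ can be found in polynomial time.

\section{Preliminaries: the Grigorchuk group $\Gamma$}\label{se:prelim}

We write $g^x=x^{-1}gx$. For a subgroup $H$, the \emph{$H$-class} of $g$ is
$g^H=\{g^x\mid x\in H\}$.

\subsection{The group $\Gamma$}

Let $a$ be the automorphism of the infinite rooted binary tree that exchanges
the two subtrees below the root. Every automorphism $g$ of the tree has a unique
form $g=(g_0,g_1)a^e$, where $e\in\{0,1\}$ and $g_0,g_1$ are automorphisms
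applied to the two subtrees. Pairs multiply coordinatewise, and
$a(g_0,g_1)=(g_1,g_0)a$. We call $g$ \emph{even} if $e=0$ and \emph{odd} if
$e=1$. The group $\Gamma$ is generated by $a$ and
\begin{equation}\label{eq:def}
b=(a,c),\qquad c=(a,d),\qquad d=(1,b).
\end{equation}
The generators are involutions, and the product of any two of $b,c,d$ is the
third. So we use words in $a,b,c,d$, and shorten them by the rules
\begin{equation}\label{eq:rules}
ss\to\varepsilon\quad(s\in\{a,b,c,d\}),\qquad
ss'\to s''\quad(\{s,s',s''\}=\{b,c,d\}).
\end{equation}
Equations between words are meant in $\Gamma$.

Call the five words $\varepsilon,a,b,c,d$ \emph{short}. Call a word \emph{long}
if it has positive even length and $a$ alternates in it with letters from
$\{b,c,d\}$. A word is \emph{cyclically reduced} if it is short or long.

From any word $w$ one obtains in linear time a cyclically reduced word $\bar w$
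and a word $y$ with $w=\bar w^y$. Indeed, one pass with a stack, applying
\eqref{eq:rules}, makes the word alternating. Then, while its length is odd and
greater than $1$, move the first letter to the end and apply \eqref{eq:rules}
there. Each such step conjugates the word by one letter and shortens it.

\subsection{Splitting}

Substituting \eqref{eq:def} into a word $w$ and moving the original letters $a$
to the right gives, in linear time, words $w_0,w_1$ with $w=(w_0,w_1)a^e$. In
particular, $g_0,g_1\in\Gamma$ for all $g\in\Gamma$. A cyclically reduced word
$w$ has two \emph{children} $\overline{w_0},\overline{w_1}$ if it represents an
even element, and one child $\overline{w_0w_1}$ otherwise. The children of short
words are short.

For $g\in\Gamma$ define $r_0(g)$ and $r_1(g)$ by
\[
(r_0(g),r_1(g))=
\begin{cases}
g=(g_0,g_1)&\text{if $g$ is even},\\
g^2=(g_0g_1,\,g_1g_0)&\text{if $g$ is odd}.
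\end{cases}
\]
Conjugation preserves parity and commutes with squaring. Hence, for
$x=(x_0,x_1)a^e$,
\begin{equation}\label{eq:r}
r_i(g^x)=r_j(g)^{x_j},\qquad\text{where } j=(i+e)\bmod 2.
\end{equation}

\begin{lemma}\label{le:child}
Given a cyclically reduced word $w$, a word $t$ and $i\in\{0,1\}$, one can find
in linear time a child $w'$ of $w$ and a word $p$ with $r_i(w^t)=(w')^p$.
\end{lemma}

\begin{proof}
Cyclic reduction writes $r_0(w)$ and $r_1(w)$ in this form; in the odd case use
$w_1w_0=(w_0w_1)^{w_0}$. Now apply \eqref{eq:r}.
\end{proof}

\subsection{Norm}

The \emph{norm} $\|w\|$ of a word is the sum of the weights of its letters:
\[
\|a\|=\|b\|=3,\qquad \|c\|=2,\qquad \|d\|=1.
\]
Thus $|w|\le\|w\|\le3|w|$. The rules \eqref{eq:rules} do not increase the norm,
so $\|\bar w\|\le\|w\|$.

\begin{lemma}\label{le:norm}
The children of a long word $w$ have total norm at most $\frac56\|w\|$.
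\end{lemma}

\begin{proof}
Cut $w$ into blocks of two letters. Each block consists of $a$ and one of
$b,c,d$, and has norm $6,5,4$ respectively. By \eqref{eq:def}, it contributes
$5,4,3$ respectively to $\|w_0\|+\|w_1\|$.
\end{proof}

\section{Conjugacy problem in $\Gamma$}\label{se:conj}

\subsection{The subgroups $K$ and $L$}

Let $K$ be the normal closure of $abab$ in $\Gamma$, and let
$L=\{(k_0,k_1)\mid k_0,k_1\in K\}$.

\begin{lemma}\label{le:K}
We have $L\le K$, and both are normal subgroups of finite index in $\Gamma$.
\end{lemma}

\begin{proof}
Since $(ad)^2=(b,1)(1,b)=(b,b)$, the dihedral group $\gp{a,d}$ has order at most
$8$. The group $\Gamma/K$ is generated by $a$, $d$ and the central element $b$,
so its order is at most $16$.

Consider Lysenok's substitution \cite{Lysenok}
\[
\tau\colon\quad a\mapsto aca=(d,a),\quad b\mapsto d=(1,b),\quad
c\mapsto b=(a,c),\quad d\mapsto c=(a,d).
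\]
For every word $w$, the element $\tau(w)$ is even and has second coordinate $w$.
Modulo $K$ we have $abad\equiv bd=c$, so $K$ contains
$(abad)^2=(c,ab)^2=(1,abab)$. Conjugating by the elements $\tau(w)$ gives
$1\times K\le K$, and conjugating by $a$ then gives $K\times1\le K$. Thus
$L\le K$. Finally, $L$ is the kernel of the homomorphism
$(g_0,g_1)a^e\mapsto(g_0K,g_1K)a^e$ from $\Gamma$ to the finite group
$(\Gamma/K)\wr\MZ_2$.
\end{proof}

Fix a finite set $T$ of words, containing $\varepsilon$, with one word in each
coset of $L$. The cosets $wK$ and $wL$ of a word $w$ are found in linear time,
by multiplying its letters in a fixed finite group.

\subsection{Lifting conjugacy classes}

\begin{proposition}\label{pr:signature}
Elements $g,h\in\Gamma$ lie in the same $L$-class if and only if
\[
\bigl(gL,\ r_0(g)^K,\ r_1(g)^K\bigr)=\bigl(hL,\ r_0(h)^K,\ r_1(h)^K\bigr).
\]
\end{proposition}

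\begin{proof}
If $h\in g^L$, the triples agree by normality of $L$ and \eqref{eq:r}.

Conversely, suppose that they agree. Since $gL=hL$, the elements $g,h$ have the
same parity and $g_0K=h_0K$. Choose $k_0,k_1\in K$ with $r_i(g)^{k_i}=r_i(h)$.
If $g,h$ are even, then $g^{(k_0,k_1)}=h$. If they are odd, replace $k_1$ by
$g_0^{-1}k_0h_0$, which also lies in $K$. As $(g_0g_1)^{k_0}=h_0h_1$, we get
\[
g^{(k_0,k_1)}=(k_0^{-1}g_0k_1,\ k_1^{-1}g_1k_0)a
=\bigl(h_0,\ h_0^{-1}(g_0g_1)^{k_0}\bigr)a=h.\qedhere
\]
\end{proof}

\subsection{Lists and numberings}

A \emph{reduced list} $W$ consists of the five short words followed by finitely
many long words. Long words may be repeated, and entries are referred to by
position. Let $|W|$ be the number of entries and $\|W\|$ the total norm of the
\emph{long} entries, so that $|W|\le\|W\|+5$.

Let $W'$ consist of the five short words followed by all long children of the
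entries of $W$. We can build $W'$, with pointers from each entry of $W$ to its
children in $W'$, in time $O(\|W\|+1)$. By Lemma~\ref{le:norm},
\begin{equation}\label{eq:shrink}
\|W'\|\le\tfrac56\|W\|.
\end{equation}

For $w\in\Gamma$ and a coset $Q\in\Gamma/K$, the set $w^Q=\{w^x\mid x\in Q\}$ is
a $K$-class. A \emph{numbering} of $W$ is an array of integers
$\nu(w,Q)\in\{1,\ldots,|T|\,|W|\}$, indexed by the entries $w$ of $W$ and the
cosets $Q\in\Gamma/K$, such that
\[
\nu(u,P)=\nu(v,Q)\iff u^P=v^Q.
\]

\subsection{The algorithm}

\begin{proposition}\label{pr:numbering}
A numbering of a reduced list $W$ can be computed in time $O(\|W\|+1)$.
\end{proposition}

\begin{proof}
Only one reduced list has norm $0$. A numbering of it is a fixed array of at
most $80$ integers, which we store in the algorithm (it is given explicitly in
Remark~\ref{re:constants}). If $\|W\|>0$, proceed as follows.
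\begin{enumerate}
\item Build $W'$ and compute a numbering $\nu'$ of it recursively.
\item For each entry $w$ of $W$ and each $t\in T$, use Lemma~\ref{le:child} to
write $r_0(w^t)=(w')^p$ and $r_1(w^t)=(w'')^q$ with entries $w',w''$ of $W'$.
Form the triple
\[
\bigl(w^tL,\ \nu'(w',pK),\ \nu'(w'',qK)\bigr).
\]
\item Sort the triples. Let $\rho(w,t)$ be the rank of the triple of $(w,t)$
among the distinct triples.
\item Return $\nu(w,Q)=\min\{\rho(w,t)\mid t\in T,\ tK=Q\}$.
\end{enumerate}

By Proposition~\ref{pr:signature}, $\rho(u,s)=\rho(v,t)$ if and only if $u^s$
and $v^t$ lie in the same $L$-class. So $\rho$ gives distinct numbers to the
$L$-classes that occur. Since $L\le K$, the $K$-class $w^Q$ is the union of the
$L$-classes of the elements $w^t$ with $t\in T$ and $tK=Q$. Hence $\nu(w,Q)$ is
the least number of an $L$-class inside $w^Q$. Two $K$-classes are equal or
disjoint, so $\nu$ is a numbering.

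Step (2) takes time $O(\|W\|)$, because $T$ is fixed. It produces $O(\|W\|)$
triples whose coordinates are integers of size $O(\|W\|)$, once the elements of
$\Gamma/L$ are numbered. Radix sort, that is, three passes of bucket sort,
orders them in time $O(\|W\|)$. Thus all work outside the recursive call takes
time $O(\|W\|)$. By \eqref{eq:shrink} the recursion terminates, and the total
time is $O\bigl(\sum_{j\ge0}(5/6)^j\|W\|\bigr)=O(\|W\|)$.
\end{proof}

\begin{theorem}\label{th:main}
The problem $\CPP(\Gamma)$ for words $w_1,\ldots,w_k$ is decidable in time
$O(|w_1|+\dots+|w_k|)$. In particular, $\CP(\Gamma)$ is decidable in linear
time.
\end{theorem}

\begin{proof}
Let $n=\sum|w_i|$. On reading a second empty word we answer ``yes'', so assume
$k\le n+1$. Form the reduced list $W$ whose long entries are the long words
among $\overline{w_1},\ldots,\overline{w_k}$. Then $\|W\|\le3n$. Compute a
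numbering $\nu$ of $W$ and put
\[
N_i=\min\{\nu(\overline{w_i},Q)\mid Q\in\Gamma/K\}.
\]
This is the least number of a $K$-class inside the conjugacy class of $w_i$.
Hence $w_i$ and $w_j$ are conjugate if and only if $N_i=N_j$. The $N_i$ are
integers of size $O(n)$, so one more bucket sort detects a repetition.
\end{proof}

\begin{remark}\label{re:constants}
The proof needs only the existence of the finite data stored in the algorithm.
For an implementation they can be written down, using the standard fact that
$[\Gamma:K]$ is exactly $16$ \cite[Chapter VIII]{Harpe}. By the proof of
Lemma~\ref{le:K}, this means that
\begin{equation}\label{eq:quotient}
\Gamma/K\cong\gp{b}\times\gp{a,d\mid a^2,\ d^2,\ (ad)^4},
\end{equation}
and \eqref{eq:def} gives $\Gamma/L$ as a subgroup of $(\Gamma/K)\wr\MZ_2$.

By \eqref{eq:quotient}, distinct short words are not conjugate. For a short word
$s$ we have $s^{xK}=s^{yK}$ if and only if $xy^{-1}K\in C_s$, where $C_s$ is the
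image in $\Gamma/K$ of the centralizer of $s$. So the stored numbering is
determined by the following subgroups (cf.\ \cite[Section 4]{LMU}), where
$z=(ad)^2=(b,b)$:
\[
C_\varepsilon=\Gamma/K,\qquad C_a=\gp{a,z},\qquad
C_b=C_c=\gp{b,d},\qquad C_d=\gp{b,d,z}.
\]

Here is a verification. The listed generators commute with $s$. For the reverse
inclusions, let $\alpha,\chi\colon\Gamma\to\Gamma/K\to\MZ_2$ be the parity and
the homomorphism with $\chi(a)=0$, $\chi(b)=\chi(d)=1$. On even elements put
\[
f(x)=\bigl(\alpha(x_0x_1),\ \chi(x_0),\ \chi(x_1)\bigr).
\]
Then $f$ sends $b,d,z$ to $(1,0,0),(0,0,1),(0,1,1)$. Its kernel is normal of
index $16$ in $\Gamma$ and contains $abab=(ca,ac)$, so it equals $K$. An even
$x$ commuting with $a$ has $x_0=x_1$, so $f(x)\in\gp{f(z)}$; this gives $C_a$.
An element $x$ commuting with $s\in\{b,c,d\}$ is even, since $s_0$ and $s_1$ are
not conjugate; this gives $C_d$. If $s$ is $b$ or $c$, then $x_0$ also commutes
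with $a$, so $\chi(x_0)=0$ and $f(x)\in\gp{f(b),f(d)}$.
\end{remark}

\section{Conjugacy search problem}\label{se:search}

The proof of Proposition~\ref{pr:signature} produces a conjugator in the form of
a pair. It remains to write that pair as a word. As in \cite{MSU}, this is done
by a substitution.

\begin{lemma}\label{le:word}
Given words $k_0,k_1$ representing elements of $K$, one can find in linear time
a word for $(k_0,k_1)$ of length at most $2(|k_0|+|k_1|)+4$.
\end{lemma}

\begin{proof}
Using \eqref{eq:rules}, make $k_0$ and $k_1$ alternating, so that
$|\tau(k_i)|\le2|k_i|+1$. We have $\tau(w)=(\theta(w),w)$, where $\theta$ sends
$a,b,c,d$ to $d,1,a,a$. By \eqref{eq:quotient}, $\theta$ defines a homomorphism
$\Gamma/K\to\gp{a,d}$. Hence $\tau(k_i)=(1,k_i)$, and we take
$a\,\tau(k_0)\,a\,\tau(k_1)$.
\end{proof}

\begin{theorem}
Given two conjugate words of total length $n$, a conjugator of length $O(n^8)$
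can be computed in polynomial time.
\end{theorem}

\begin{proof}
Cyclic reduction changes a conjugator by $O(n)$ letters, so assume that the two
words are entries of a reduced list $W_0$ with $\|W_0\|\le3n$. Run the algorithm
of Proposition~\ref{pr:numbering}, keeping the lists $W_{j+1}=W_j'$ and their
arrays $\rho$ and $\nu$. Let $W_m$ be the last list. By \eqref{eq:shrink},
$\|W_j\|\le3n(5/6)^j$ and $(6/5)^m=O(n)$.

A \emph{task of level $j$} consists of entries $u,v$ of $W_j$ and a coset
$Q\in\Gamma/K$ with $v\in u^Q$. A \emph{solution} is a word $x\in Q$ with
$u^x=v$. The numbering of $W_0$ supplies a task of level $0$ for the two given
words. The tasks of level $m$ form a fixed finite set, and we store their
solutions.

To solve a task of level $j<m$, pick $t\in T$ with $tK=Q$ and
$\rho(u,t)=\rho(v,\varepsilon)$; it exists because $v\in u^Q$. Put $g=u^t$. For
each $i\in\{0,1\}$, use Lemma~\ref{le:child} to write $r_i(g)=(u')^p$ and
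$r_i(v)=(v')^q$. These elements lie in the same $K$-class, so
$(u',v',pq^{-1}K)$ is a task of level $j+1$. If $y$ solves it, then
$k_i=p^{-1}yq$ lies in $K$ and conjugates $r_i(g)$ to $r_i(v)$. If $g$ is odd,
replace $k_1$ by $g_0^{-1}k_0v_0$. By the proof of
Proposition~\ref{pr:signature}, $x=t\,(k_0,k_1)$ solves the task, and
Lemma~\ref{le:word} writes it as a word.

Let $\Lambda_j$ be the greatest length of a solution obtained at level $j$. Then
$\Lambda_m=O(1)$ and $\Lambda_j\le4\Lambda_{j+1}+O(\|W_j\|)$ for $j<m$. Since
$4<(6/5)^8$ and $10/3<(6/5)^7$, every $\Lambda_j$ is
\[
O\Bigl(4^m+n\sum_{i<m}(10/3)^i\Bigr)=O(n^8).
\]
Fewer than $2^{m+1}=O(n^4)$ tasks arise, and each takes polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHU}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\newblock {\em The Design and Analysis of Computer Algorithms}.
\newblock Addison-Wesley, 1974.

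\bibitem{Bartholdi}
L.~Bartholdi.
\newblock The growth of Grigorchuk's torsion group.
\newblock {\em Internat. Math. Res. Notices}, 20:1049--1054, 1998.

\bibitem{GNS}
P.~W. Gawron, V.~V. Nekrashevych, and V.~I. Sushchansky.
\newblock Conjugation in tree automorphism groups.
\newblock {\em Int. J. Algebra Comput.}, 11(5):529--547, 2001.

\bibitem{Gr80}
R.~I. Grigorchuk.
\newblock Burnside's problem on periodic groups.
\newblock {\em Funct. Anal. Appl.}, 14:41--43, 1980.

\bibitem{Gr84}
R.~I. Grigorchuk.
\newblock Degrees of growth of finitely generated groups and the theory of
invariant means.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 48(5):939--985, 1984.

\bibitem{Gr06}
R.~I. Grigorchuk.
\newblock Solved and unsolved problems around one group.
\newblock In {\em Infinite Groups: Geometric, Combinatorial and Dynamical
Aspects}, Progr. Math. 248, pages 117--218. Birkh\"auser, 2006.

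\bibitem{GW}
R.~I. Grigorchuk and J.~S. Wilson.
\newblock The conjugacy problem for certain branch groups.
\newblock {\em Trudy Mat. Inst. Steklova}, 231:215--230, 2000.

\bibitem{Harpe}
P.~de~la Harpe.
\newblock {\em Topics in Geometric Group Theory}.
\newblock University of Chicago Press, 2000.

\bibitem{Leonov}
Yu.~G. Leonov.
\newblock The conjugacy problem in a class of 2-groups.
\newblock {\em Mat. Zametki}, 64:573--583, 1998.

\bibitem{Lysenok}
I.~Lysenok.
\newblock A system of defining relations for a Grigorchuk group.
\newblock {\em Mat. Zametki}, 38(4):503--516, 1985.

\bibitem{LMU}
I.~Lysenok, A.~Myasnikov, and A.~Ushakov.
\newblock The conjugacy problem in the Grigorchuk group is polynomial time
decidable.
\newblock {\em Groups Geom. Dyn.}, 4(4):813--833, 2010.

\bibitem{MV}
A.~Miasnikov and S.~Vassileva.
\newblock Log-space conjugacy problem in the Grigorchuk group.
\newblock {\em Groups Complex. Cryptol.}, 9(1), 2017.

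\bibitem{MSU}
M.~Modi, M.~Seedhom, and A.~Ushakov.
\newblock Linear time algorithm for the conjugacy problem in the first
Grigorchuk group.
\newblock {\em Int. J. Algebra Comput.}, 31(4), 2021. arXiv:2011.04028.

\bibitem{Rozhkov}
A.~V. Rozhkov.
\newblock The conjugacy problem in an automorphism group of an infinite tree.
\newblock {\em Mat. Zametki}, 64:592--597, 1998.

\end{thebibliography}
\end{document}
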